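\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LC}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mode}{\operatorname{mode}}

\begin{document}
\title{\bf Is the mode elicitable up to a Lipschitz link?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistical functional is indirectly elicitable if a link function recovers it from every report that minimizes an expected score. The mode is not directly elicitable, even relative to unimodal densities, and the known results on its indirect elicitability are negative too. We show that the mode of a unimodal density on $\R$ can nevertheless be elicited from one real report, with a bounded smooth score and a Lipschitz link arbitrarily close to the identity. This yields a consistent loss for modal regression without a bandwidth. The result is sharp: the link cannot be continuously differentiable, and on $\R^d$, $d\ge2$, a Lipschitz link requires exactly $d+1$ report coordinates. Moreover, minimizing the empirical score attains the optimal rate of mode estimation up to a logarithmic factor, which disappears for a H\"older link.
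\end{abstract}

\noindent\textit{MSC2020 classes:} 62C99; 62G05; 62G20

\section{Introduction}

The mode of a continuous probability density is the point at which the density is largest. Forecasts of the mean or the median can be ranked, and regression models for them can be fitted, by minimizing an average score \citep{Gneiting2011}. To ask whether this is possible for the mode, let $\F$ be a class of densities on $\R^d$ with unique modes, and let $A$ be a set of reports. A score is a function $s\colon A\times\R^d\to\R$ such that $s(r,\cdot)$ is integrable under every $f\in\F$, and a link is a map $\psi\colon A\to\R^d$. We write
\[
S(r,f)=\int s(r,y)f(y)\dd y,
\]
and likewise $S(r,P)$ for a probability measure $P$. The pair $(s,\psi)$ \emph{indirectly elicits} the mode relative to $\F$ if, for all $f\in\F$, the function $S(\cdot,f)$ attains its minimum and
\[
r\in\arg\min S(\cdot,f)\quad\Longrightarrow\quad\psi(r)=\mode(f).
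\]
This is the usual notion for surrogate losses \citep[Definition 2]{FFW2021}. Direct elicitation is the case $A=\R^d$ with the identity link.

\citet{Heinrich2014} proved that the mode is not directly elicitable relative to all Lebesgue densities, and \citet{HMF2021} proved the same for continuous densities with a single local maximum. For other functionals, a link is the standard remedy. The variance, for instance, is a function of two elicitable moments. Some restriction is needed here, since one real number can encode an entire distribution \citep{FK2021}. \citet{DF2020} require the minimizer to be unique and identifiable, that is, characterized by finitely many moment conditions. They show that no finite-dimensional report then suffices for smooth densities with a unique global maximum. They regard this as evidence against empirical risk minimization for the mode, and they leave open what happens for densities with a single local maximum and beyond identifiability. \citet[Section 4.2]{Brehmer2017} records the related question whether the mode is part of an elicitable vector. Existing methods use a sequence of kernel scores whose bandwidth tends to zero \citep{Lee1989,FFS2020,DPS2019}.

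In this paper we drop identifiability, restrict the regularity of the link instead, and determine the smallest possible report dimension for unimodal densities. On the real line the answer is positive. Theorem \ref{main} gives one fixed smooth score and a Lipschitz link $\psi\colon\R\to\R$ that elicit the mode. Theorem \ref{dimension} shows that this fails for continuously differentiable links, and that it has no analogue with $d$ report coordinates on $\R^d$, $d\ge2$. Theorem \ref{rates} shows that empirical risk minimization with our scores is consistent and attains the optimal rate, exactly or up to a logarithmic factor.

A Lipschitz link on $\R$ is a real restriction, because almost all of its fibres $\psi^{-1}(x)$ are countable. For example, no such link elicits the variance relative to finite normal mixtures. If the fibre over $v>0$ were countable, two different normal distributions with variance $v$ would share an optimal report. This report would also be optimal for their mixture, whose variance exceeds $v$.

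Our starting point is the key idea of \citet{HMF2021}. A density with a flat top is a limit of unimodal densities whose modes lie anywhere on that top, and this forces ties between expected scores. We combine this idea with Baire's theorem to show that the fibre of \emph{any} successful link on the line is uncountable for all $x$ outside a meagre set. A Lipschitz function can meet this requirement if it folds back on itself in every interval. The use of the folds comes from a simple observation:
\begin{center}
\begin{minipage}{0.75\textwidth}
{\it A local comparison of probabilities tells on which side of a short interval the mode lies, unless the mode lies inside. A link that runs through the interval twice can accommodate either outcome of the comparison.}
\end{minipage}
\end{center}

Throughout, the optimal report need not be unique. Only its image under the link is. We make no claim about scores whose minimizer is always unique, and there is no conflict with \citet{DF2020}. Our scores are not convex. The word `countable' includes finite and empty sets.

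\section{Elicitability results}\label{sec:pos}

Denote by $\F_d$ the class of continuous densities on $\R^d$ that decrease along every ray from some point $m$, strictly so as long as they are positive. The point $m$ is the mode. Thus $\F_1$ consists of the continuous unimodal densities, as in \citet{HMF2021}. Our main result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are a $C^\infty$ score $s\colon\R^2\to\R$, bounded together with each of its partial derivatives, and a $(1+\varepsilon)$-Lipschitz link $\psi\colon\R\to\R$ with $\sup_r|\psi(r)-r|\le\varepsilon$, such that for all $f\in\F_1$:
\begin{enumerate}[(i)]
\item $S(\cdot,f)$ attains its minimum, and $\psi(r)=\mode(f)$ for every minimizer $r$;
\item if $S(r_n,f)\to\min S(\cdot,f)$, then $\psi(r_n)\to\mode(f)$;
\item if $f>0$ everywhere, then $\psi(r)=\mode(f)$ for every local minimizer $r$.
\end{enumerate}
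\end{theorem}

Part (ii) makes $s$ a consistent surrogate loss for modal regression.

\begin{corollary}
Suppose that $Y$ has conditional density $f_X\in\F_1$ given $X$. If measurable functions $g_n$ satisfy $\E s(g_n(X),Y)\to\inf_g\E s(g(X),Y)$, where $g$ ranges over all measurable functions, then $\psi(g_n(X))\to\mode(f_X)$ in probability.
\end{corollary}
\begin{proof}
Let $\rho(x)=\min_rS(r,f_x)$. Selecting for each $x$ the first nearly optimal report in an enumeration of the rationals shows that the infimum equals $\E\rho(X)$. Hence the nonnegative variables $S(g_n(X),f_X)-\rho(X)$ tend to zero in mean. Every subsequence has a further subsequence along which they do so almost surely, and there (ii) applies.
\end{proof}

The proof of Theorem \ref{main} has three steps. We first build a link that runs backwards on a dense family of short intervals, called gaps. We then attach to each gap a score increment that measures the slope of the density over the range traversed. Finally, we show that the expected score falls while the link stays to the left of the mode and rises while it stays to the right. The link is a zigzag function of Bolzano type \citep[compare][]{Okamoto2005}. Sums of elementary scores are familiar for quantiles \citep{Ehm2016}, and local slope statistics from multiscale testing \citep{DW2008}.

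Fix $\theta\in(0,1/5]$ and let $(\theta_j)_{j\ge0}$ be one of the two sequences
\[
\text{(L)}\quad\theta_j=\theta/(j+1)^2,\qquad\qquad\text{(H)}\quad\theta_j=\theta .
\]
Theorem \ref{main} uses (L), but the arguments for (i)--(iii) apply to both. The \emph{gaps} of level $0$ are the intervals $(k-\theta_0/2,k+\theta_0/2)$, $k\in\mathbb Z$. The closed intervals between them are the \emph{cells} of level $1$. Each cell of level $j\ge1$ is split into its open middle interval of relative length $\theta_j$, which is a gap of level $j$, and two cells of level $j+1$, its \emph{children}. Let $\mathcal G_j$ be the set of gaps of level $j$ and $U$ the union of all gaps. Then $U$ is dense. The endpoints of cells are exactly the endpoints of gaps, and they lie outside $U$. Put
\[
\ell_j=2\prod_{i<j}\frac{1-\theta_i}2,\qquad h_j=2\prod_{i<j}\frac{1+\theta_i}2,\qquad j\ge1,
\]
so that cells of level $j$ have length $\ell_j$.

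Let $\psi_1$ be continuous, equal to $2k-r$ on the gap of level $0$ around $k$, and affine on the cells of level $1$. Suppose that $\psi_j$ rises affinely by $h_j$ on every cell of level $j$. We obtain $\psi_{j+1}$ by changing $\psi_j$ on these cells only. If $\psi_j$ runs from $u$ to $u+h_j$ on a cell, then $\psi_{j+1}$ interpolates the values
\[
u,\qquad u+\tfrac{1+\theta_j}2h_j,\qquad u+\tfrac{1-\theta_j}2h_j,\qquad u+h_j
\]
linearly across the left child, the gap and the right child.

\begin{lemma}\label{link}
The functions $\psi_j$ converge uniformly to a continuous function $\psi$ with the following properties.
\begin{enumerate}[(a)]
\item $|\psi(r)-r|\le4\theta<1$ for all $r$.
\item On each gap $G=(a,b)$, $\psi$ is affine and strictly decreasing. The \emph{zone} $Z_G=[\psi(b),\psi(a)]$ has length $\theta_jh_j$ if $G$ has level $j\ge1$.
\item A cell $Q$ of level $j$ is mapped onto an interval of length $h_j$, and its interior is mapped into the interior of $\psi(Q)$. The images of its left and right child are a left and a right part of $\psi(Q)$, which overlap in the zone of its gap.
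\item Under {\rm(L)}, $\psi$ is Lipschitz, with a constant tending to $1$ as $\theta\to0$. Under {\rm(H)}, $\psi$ is locally H\"older, with an exponent tending to $1$ as $\theta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\psi_1(r)-r|\le\theta_0$, $|\psi_{j+1}-\psi_j|\le\theta_jh_j$ and $h_j\le2(3/5)^j$. This gives the convergence and (a). Later steps change neither the values on an existing gap nor the image of an existing cell. This gives (b) and (c), apart from the claim on interiors. For that claim, note that a point of $Q$ other than its right endpoint lies in the left child or the gap of the rightmost subcell of some level. Its image is therefore below $\max\psi(Q)$. The left endpoint is treated alike.

The slopes of $\psi_j$ are at most $h_j/\ell_j=\prod_{i<j}(1+\theta_i)/(1-\theta_i)$ in modulus, which proves (d) under (L). Under (H) we have $h_j/2=(\ell_j/2)^\alpha$ with $\alpha=\log\frac{1+\theta}2/\log\frac{1-\theta}2$. Since $|\psi-\psi_j|\le h_j$, we get $|\psi(r)-\psi(r')|\le3h_j$ whenever $\ell_{j+1}<|r-r'|\le\ell_j$. Hence $\psi$ is locally $\alpha$-H\"older.
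\end{proof}

We turn to the score. Let $B(t)=\exp\{-1/(t(1-t))\}$ on $(0,1)$ and $B=0$ elsewhere. For an interval $I=[u,v]$ and a probability measure $P$, put
\[
\phi_I(y)=B'\Big(\frac{y-u}{v-u}\Big),\qquad T_I(P)=-\int\phi_I\dd P .
\]
For $f\in\F_1$ with mode $m$, integration by parts gives
\begin{equation}\label{parts}
T_I(f)=(v-u)\int B\Big(\frac{y-u}{v-u}\Big)\dd f(y).
\end{equation}
Consequently,
\begin{equation}\label{signs}
\begin{aligned}
v\le m&\ \Longrightarrow\ T_I(f)\ge0,\ \text{strictly if }f(v)>0,\\
u\ge m&\ \Longrightarrow\ T_I(f)\le0,\ \text{strictly if }f(u)>0.
\end{aligned}
\end{equation}
For a gap $G=(a,b)$, let $Z_G^-$ and $Z_G^+$ be the left and right halves of its zone. Write $\phi_G^\pm$ and $T_G^\pm$ for the corresponding $\phi_I$ and $T_I$, and let $\tau_G(r)=(r-a)/(b-a)$. The smooth functions
\[
H^+(t)=\int_0^t(1-u)B(u)\dd u,\qquad H^-(t)=\int_0^tuB(u)\dd u
\]
vanish for $t\le0$, increase strictly on $[0,1]$, and equal $\kappa=\frac12\int B$ for $t\ge1$. Our score is
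\begin{equation}\label{score}
s(r,y)=\sum_{j\ge0}w_j\sum_{G\in\mathcal G_j}\big\{H^+(\tau_G(r))\,\phi_G^+(y)+H^-(\tau_G(r))\,\phi_G^-(y)\big\}.
\end{equation}
For fixed $j$, a unit interval meets a bounded number of zones of level $j$. So there is $M_j<\infty$ that bounds, for every partial derivative of order at most $j$, the inner sum of the absolute values of the differentiated terms. Choose $w_j>0$ with
\[
w_jM_j\le2^{-j},\qquad w_{j+1}\le w_j/4 .
\]
Then $s$ is smooth, $s$ and each of its derivatives are bounded, and for every $P$,
\begin{equation}\label{expected}
S(r,P)=-\sum_{j\ge0}w_j\sum_{G\in\mathcal G_j}\big\{H^+(\tau_G(r))\,T_G^+(P)+H^-(\tau_G(r))\,T_G^-(P)\big\}.
\end{equation}
The term belonging to $G$ is constant in $r$ on either side of $G$. We first examine reports inside a gap.

\begin{lemma}\label{gap}
If $r\in G$ is a local minimizer of $S(\cdot,P)$, then $T_G^+(P)\ge0\ge T_G^-(P)$. If one of these two numbers is zero, so is the other.
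\end{lemma}
\begin{proof}
On $G$, the derivative of $S(\cdot,P)$ is a strictly negative function times $\lambda(\tau_G(\cdot))$, where $\lambda(t)=(1-t)T_G^+(P)+tT_G^-(P)$. Thus the affine function $\lambda$ vanishes at $\tau_G(r)\in(0,1)$. It cannot be strictly increasing, since $r$ would then be a strict local maximizer. Both claims follow.
\end{proof}

Outside the gaps, the expected score leads towards the mode.

\begin{lemma}\label{outside}
Let $f\in\F_1$ have mode $m$, and let $r\notin U$ with $\psi(r)\ne m$. Then $r$ does not minimize $S(\cdot,f)$. If $f>0$ everywhere, $r$ is not a local minimizer either.
\end{lemma}
\begin{proof}
Suppose that $\psi(r)<m$, and let $r'$ be the first point after $r$ with $\psi(r')=m$. It exists by Lemma \ref{link}(a). Since $r\notin U$, any gap $G=(a,b)$ that meets $(r,r')$ has $r\le a<r'$. Hence $\psi(a)<m$, and $Z_G$ lies to the left of $m$. By \eqref{signs}, every term of \eqref{expected} is nonincreasing on $[r,r']$. The term of $G$ is strictly decreasing on $G\cap(r,r')$ if $f(\psi(a))>0$.

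As $U$ is dense, some gap $(a,b)$ contains a point $u\in(r,r')$ so close to $r'$ that $f(\psi(u))>0$. Then $\psi(u)<\psi(a)<m$, so $f(\psi(a))>0$ and $S(r',f)<S(r,f)$. If $f>0$ everywhere, every gap contributes a strict decrease, so $S(\cdot,f)$ is strictly decreasing on $[r,r']$.

If $\psi(r)>m$, take the last point $r'<r$ with $\psi(r')=m$. Any gap $(a,b)$ that meets $(r',r)$ has $\psi(b)>m$, and the same argument applies with the second line of \eqref{signs}.
\end{proof}

Together, the two lemmas locate the minimizers.

\begin{lemma}\label{argmin}
Let $f\in\F_1$ have mode $m$. The set $M$ of minimizers of $S(\cdot,f)$ is nonempty, contained in $\psi^{-1}(m)$, and disjoint from the closure of each gap. Moreover, $\inf_{r\in K}S(r,f)>\min S(\cdot,f)$ for every closed set $K$ disjoint from $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{link}(a), the zone of a gap that meets $(-\infty,m-1)$ lies to the left of $m$. So $S(\cdot,f)$ is nonincreasing on $(-\infty,m-1]$, and similarly nondecreasing on $[m+1,\infty)$. By continuity, $M\ne\emptyset$.

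For every gap $G$, comparing $m$ with the midpoint of $Z_G$ in \eqref{signs} shows that
\begin{equation}\label{either}
T_G^+(f)\le0\quad\text{or}\quad T_G^-(f)\ge0,\qquad\text{strictly if $f>0$ everywhere.}
\end{equation}
If $M$ met $G$, Lemma \ref{gap} would give $T_G^+(f)=T_G^-(f)=0$. Both endpoints of $G$ would then belong to $M$. They have different images under $\psi$, which contradicts Lemma \ref{outside}. Thus $M\cap U=\emptyset$, and Lemma \ref{outside} gives $M\subseteq\psi^{-1}(m)$.

If the left endpoint $a$ of a gap $G$ were in $M$, then $\psi(a)=m$. Hence $T_G^+(f)>0$ and $T_G^-(f)\ge0$, and $S(\cdot,f)$ would decrease strictly on $G$, which is impossible. Right endpoints are excluded in the same way. Finally, $M\subseteq(m-1,m+1)$. The last claim therefore follows from the monotonicity outside this interval and the compactness of $K\cap[m-1,m+1]$.
\end{proof}

Now take (L) with $\theta$ small. Lemma \ref{link} gives the stated properties of $\psi$. Lemma \ref{argmin} gives (i), and with $K=\{r:|\psi(r)-m|\ge\delta\}$ it gives (ii). If $f>0$ everywhere, Lemma \ref{gap} and \eqref{either} exclude local minimizers in $U$, so Lemma \ref{outside} gives (iii). This completes the proof of Theorem \ref{main}.\qed

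\section{Optimality results}

It is natural to ask whether the folds can be avoided, and whether Theorem \ref{main} extends to $\R^d$. Let $\LC_d\subseteq\F_d$ be the class of continuous log-concave densities with a unique mode.

\begin{theorem}\label{dimension}
Let $\LC_d\subseteq\F\subseteq\F_d$, and let $k\ge1$ be the smallest dimension in which some pair $(s,\psi)$ with $A=\R^k$ indirectly elicits the mode relative to $\F$.
\begin{enumerate}[(i)]
\item If $\psi$ must be locally Lipschitz, then $k=1$ for $d=1$, and $k=d+1$ for $d\ge2$.
\item If $\psi$ must be continuously differentiable, then $k=d+1$ for all $d\ge1$.
\end{enumerate}
These values are attained by $C^\infty$ scores, and the value $d+1$ is attained with the link $(x,z)\mapsto x$.
\end{theorem}

In particular, the mode is a component of an elicitable vector, provided that the auxiliary component $z$ may be set-valued. The lower bounds come from the next result, which assumes no regularity in the report at all. For $d=1$ and the identity link, it recovers Theorem 1 of \citet{HMF2021}.

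\begin{theorem}\label{fibres}
Let $A$ be any set, and let $(s,\psi)$ indirectly elicit the mode relative to $\LC_d$. The set $N=\{x\in\R^d:\psi^{-1}(x)\text{ is countable}\}$ is meagre if $d=1$, and countable if $d\ge2$.
\end{theorem}
\begin{proof}
We first find reports that are optimal on relatively open sets of densities. Let $\C$ be the set of convex functions $V\colon\R^d\to\R$ with $V(y)\ge|y|$ for all $y$. Under locally uniform convergence it is a Polish space, and we fix a countable base of open sets. Let $\C_x$ be the closed subset of functions that attain their minimum at $x$, and $\C_x^\circ$ the subset of those that attain it only at $x$. The set $\C_x^\circ$ is dense in $\C_x$, since we may add $t|y-x|$ with $t>0$ small. It is a $G_\delta$ in $\C_x$, being defined by $V(x)<\min_{|y-x|=1/n}V(y)$ for all $n$.

The density proportional to $e^{-|y|}$ belongs to $\LC_d$, so $\int|s(r,y)|e^{-|y|}\dd y<\infty$ for every $r$. By dominated convergence, the sets
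\[
E_r=\Big\{V\in\C:\int s(r,y)e^{-V(y)}\dd y\le\int s(r',y)e^{-V(y)}\dd y\ \text{ for all }r'\in A\Big\}
\]
are closed. By assumption, the sets $E_r$ with $\psi(r)=x$ cover $\C_x^\circ$. For $x\in N$, Baire's theorem thus yields a report $r(x)\in\psi^{-1}(x)$ and a basic open set $O(x)$ with
\begin{equation}\label{baire}
\emptyset\ne O(x)\cap\C_x\subseteq E_{r(x)}.
\end{equation}
It suffices to fix a basic open set $O$ and to show that $X=\{x\in N:O(x)=O\}$ is nowhere dense if $d=1$, and discrete if $d\ge2$.

Next we flatten the top of a density. Let $x_0\in X$ and $V_0\in O\cap\C_{x_0}$. For small $\delta>0$, the function $V_1=\max\{V_0,V_0(x_0)+\delta\}$ belongs to $O$ and is minimal throughout an open ball $W$ around $x_0$. For distinct $x_1,x_2\in X\cap W$, put
\[
D_{x_1,x_2}=s(r(x_1),\cdot)-s(r(x_2),\cdot).
\]
By \eqref{baire}, both reports are optimal for every $V\in O\cap\C_{x_1}\cap\C_{x_2}$. Hence
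\begin{equation}\label{tie}
\int D_{x_1,x_2}(y)\,e^{-V(y)}\dd y=0\qquad\text{for all }V\in O\cap\C_{x_1}\cap\C_{x_2}.
\end{equation}
Let $q$ be a quadratic polynomial with positive definite Hessian that is negative on the segment $[x_1,x_2]$, and let $q_+=\max\{q,0\}$. Choose $t>0$ with $V_1+tq_+\in O$. Let $g$ be smooth with compact support in $\{q>0\}$. For small $|u|$, the function $tq_++ug$ is convex, nonnegative and zero on the segment, so \eqref{tie} applies to $V_1+tq_++ug$. Differentiating at $u=0$ gives
\[
\int D_{x_1,x_2}\,g\,e^{-V_1-tq_+}\dd y=0 .
\]
Thus $D_{x_1,x_2}=0$ almost everywhere on $\{q>0\}$. Letting the ellipsoids $\{q\le0\}$ shrink to the segment, we obtain
\begin{equation}\label{off}
D_{x_1,x_2}=0\quad\text{almost everywhere outside }[x_1,x_2].
\end{equation}
On the other hand, $D_{x_1,x_2}$ cannot vanish almost everywhere on $\R^d$. Indeed, take $V\in O\cap\C_{x_1}^\circ$. The report $r(x_1)$ is optimal for the density proportional to $e^{-V}$, whose mode is $x_1$. The report $r(x_2)$ would be optimal as well, although it is linked to $x_2$.

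If $d\ge2$, segments are null sets. So $X\cap W=\{x_0\}$, and $X$ is discrete.

If $d=1$, suppose that $X$ is dense in an open interval, and choose $x_0$ and $W$ inside it. As $V_1$ is constant on $W$, \eqref{tie} and \eqref{off} give $\int_u^vD_{u,v}=0$ for all $u<v$ in $X\cap W$. For $x_1<u<v<x_2$ in $X\cap W$, we have $D_{x_1,x_2}=D_{x_1,u}+D_{u,v}+D_{v,x_2}$. By \eqref{off}, it follows that
\[
\int_u^vD_{x_1,x_2}\dd y=\int_u^vD_{u,v}\dd y=0 .
\]
Such $u$ and $v$ are dense in $[x_1,x_2]$. Hence $D_{x_1,x_2}$ vanishes almost everywhere on this interval too, a contradiction.
\end{proof}

The upper bound $d+1$ rests on a coding device. It uses the digit functions of \citet{Schoenberg1938} and is a smooth version of the encoding remark of \citet{FK2021}. Unlike Theorem \ref{main}, it serves only to show that the lower bounds are exact.

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $\psi\colon\R^k\to\R^d$ be locally Lipschitz with $k\le d$. If $k<d$, its image is a null set. If $k=d$, the area formula \citep[Section 3.3]{EG1992} gives $\int\#(K\cap\psi^{-1}(x))\dd x=\int_K|\det D\psi|<\infty$ for compact $K$. In both cases almost every fibre is countable, which Theorem \ref{fibres} excludes for $d\ge2$.

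If $k=d=1$ and $\psi$ is continuously differentiable, its critical values on $[-n,n]$ form a compact null set by Sard's theorem. So the set of all critical values is meagre. All other values have discrete fibres, and Theorem \ref{fibres} would make $\R$ meagre. In view of Theorem \ref{main}, it remains to construct a score for $k=d+1$.

Let $\chi\colon\R\to[-1,1]$ be smooth and $4$-periodic, with $\chi=1$ on $[0,1]$ and $\chi=-1$ on $[2,3]$. Every interval of length $8$ contains a unit interval on which $\chi=1$ and one on which $\chi=-1$. By nested intervals, every sequence of signs therefore equals $(\chi(8^jz))_{j\ge0}$ for some $z$. Let $(g_i)$ be a sequence of smooth compactly supported functions that is dense in $C_0(\R^d)$, and let $(\xi_j)$ enumerate the functions $g_i-c$, $c\in\mathbb Q$. For weights $v_j>0$ that decay fast enough,
\[
s_0(z,y)=-\sum_{j\ge0}v_j\,\chi(8^jz)\,\xi_j(y)
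\]
is bounded and smooth. Its set $\Gamma(f)$ of optimal reports is nonempty. It consists of those $z$ for which $\chi(8^jz)=\operatorname{sign}\int\xi_jf$ whenever this integral is nonzero.

Let $K$ be the closure of $\{(\mode(f),z):f\in\F_d,\ z\in\Gamma(f)\}$. Like every closed set, $K$ is the zero set of a smooth function $\pi\ge0$. Put $s((x,z),y)=s_0(z,y)+\pi(x,z)$. For $f\in\F_d$, the optimal reports form the nonempty set $\{(x,z)\in K:z\in\Gamma(f)\}$. We must show that $x=\mode(f)$ for each of them.

Take $f_n\in\F_d$ with modes $m_n\to x$, and $z_n\in\Gamma(f_n)$ with $z_n\to z$. If $\int\xi_jf>0$, then $\chi(8^jz_n)\to1$, so $\int\xi_jf_n\ge0$ for large $n$. The same holds with the signs reversed. Hence $\int gf_n\to\int gf$ for every $g_i$, and so for all $g\in C_0(\R^d)$. For $\lambda\in(0,1)$ and continuous $g\ge0$ with compact support, monotonicity along rays gives
\[
\lambda^{-d}\int g\Big(m_n+\frac{u-m_n}\lambda\Big)f_n(u)\dd u=\int g(y)f_n\big(m_n+\lambda(y-m_n)\big)\dd y\ge\int gf_n .
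\]
The test functions on the left converge uniformly, so the inequality passes to the limit. As $f$ is continuous, $f(x+\lambda(y-x))\ge f(y)$ for all $y$. Letting $\lambda\to0$ shows that $x$ is the mode of $f$.
\end{proof}

\section{Estimation results}

We return to $d=1$ and the score \eqref{score}. Let $P_n$ be the empirical measure of $n$ independent observations, and let $\hat r_n$ be any measurable minimizer of $S(\cdot,P_n)$. Minimizers exist, because this function is continuous and constant on two half-lines. We say that $f\in\F_1$ with mode $m$ has a peak of order $\beta>0$, with constants $c,\eta>0$, if
\begin{equation}\label{peak}
|f'(y)|\ge c\,|y-m|^{\beta-1}\qquad\text{for almost all }y\in[m-\eta,m+\eta].
\end{equation}
The case $f''(m)<0$ corresponds to $\beta=2$. The score does not depend on $n$, $\beta$, $c$ or $\eta$.

\begin{theorem}\label{rates}
\begin{enumerate}[(i)]
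\item For an i.i.d.\ sequence with density $f\in\F_1$, we have $\psi(\hat r_n)\to\mode(f)$ almost surely.
\item Let $f_n\in\F_1$ satisfy \eqref{peak} with common $\beta,c,\eta$ and converge uniformly to some $f\in\F_1$. If the $n$th sample is drawn from $f_n$, then
\[
\psi(\hat r_n)-\mode(f_n)=
\begin{cases}
O_P\big(n^{-1/(2\beta+1)}\big)&\text{under {\rm(H)}},\\
O_P\big(n^{-1/(2\beta+1)}(\log n)^8\big)&\text{under {\rm(L)}}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The rate $n^{-1/(2\beta+1)}$ is the known minimax rate for peaks of order $\beta$; see \citet{DL1991} for $\beta=2$ and \citet{AQZ2022} in general. The latter authors attain it adaptively by recursive partitioning, and our proof has a similar multiscale structure. What is new here is that the rate is attained by minimizing one fixed loss.

The usual two-point argument confirms that the rate is optimal in the setting of (ii). Let $f\propto(1-|y|^\beta)_+$. Let $\omega$ be the identity outside $[-2\delta,2\delta]$ and affine on $[-2\delta,\delta]$ and $[\delta,2\delta]$, with $\omega(\delta)=0$. For small $\delta$, the function $f\circ\omega$ is a density with mode $\delta$, and it satisfies \eqref{peak} with constants independent of $\delta$. Its squared Hellinger distance from $f$ is $O(\delta^{2\beta+1})$. For $\delta=n^{-1/(2\beta+1)}$, no estimator can therefore have error $o_P(\delta)$ under both densities.

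\begin{proof}[Proof of Theorem \ref{rates}]
The functions $s(r,\cdot)$ are uniformly bounded and uniformly Lipschitz. So $\sup_r|S(r,P_n)-S(r,f)|$ is at most a constant times the bounded Lipschitz distance between $P_n$ and $f$, which metrizes weak convergence. This distance tends to zero almost surely in (i), and in probability in (ii). Hence $S(\hat r_n,f)\to\min S(\cdot,f)$ in the same sense, and Lemma \ref{argmin} gives (i).

For (ii), fix $J\ge1$ with $h_J\le\eta$. By Lemmas \ref{argmin} and \ref{link}(c), every minimizer of $S(\cdot,f)$ is interior to one of the finitely many cells of level $J$ whose image contains $\mode(f)$ in its interior. By the last claim of Lemma \ref{argmin}, $\hat r_n$ lies in one of these cells with probability tending to one. Since $\mode(f_n)\to\mode(f)$, we may work on the event that $\hat r_n$ lies in a cell of level $J$ whose image contains $m:=\mode(f_n)$.

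Let $P$ be the distribution with density $f_n$. For $j\ge J$, put
\[
I_j=[m-h_j,m+h_j],\qquad\Delta_j=\sup_{y\in I_j}\big|(P_n-P)([m-h_j,y])\big| .
\]
With $C_1=\int|B''|$, integration by parts gives
\begin{equation}\label{noise}
|T_I(P_n)-T_I(P)|\le C_1\Delta_j\qquad\text{for all intervals }I\subseteq I_j .
\end{equation}
Now let $I\subseteq I_j$ be half of a zone of level $j$, lying on one side of $m$. It has length $\theta_jh_j/2$, and $\theta_jh_j/8\le|y-m|\le h_j$ on its middle half. By \eqref{parts} and \eqref{peak},
\begin{equation}\label{signal}
|T_I(P)|\ge\sigma_j:=c_1\theta_j^\gamma h_j^{\beta+1},\qquad\gamma=\max\{2,\beta+1\},
\end{equation}
where $c_1>0$ depends only on $c$ and $\beta$. The sign of $T_I(P)$ is given by \eqref{signs}.

Suppose that $\psi(\hat r_n)\ne m$. Let $j\ge J$ be the largest level at which $\hat r_n$ lies in a cell $Q$ with $m\in\psi(Q)$. Then $|\psi(\hat r_n)-m|\le h_j$ and $\psi(Q)\subseteq I_j$. We claim that
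\begin{equation}\label{claim}
\sigma_j\le2C_1\Delta_j .
\end{equation}
Let $G=(a,b)$ be the gap of $Q$. If $\hat r_n\in G$, then $T_G^+(P_n)\ge0\ge T_G^-(P_n)$ by Lemma \ref{gap}. Depending on the position of $m$ relative to the midpoint of $Z_G$, \eqref{signal} gives $T_G^+(P)\le-\sigma_j$ or $T_G^-(P)\ge\sigma_j$. So \eqref{claim} follows from \eqref{noise}.

If $\hat r_n$ lies in the left child of $Q$, the image of this child lies to the left of $m$, by the choice of $j$. It contains $Z_G$ and the zones of all gaps inside the child. Hence $T_G^\pm(P)\ge\sigma_j$, and the values $T^\pm(P)$ for those other gaps are nonnegative. As $r$ moves from $\hat r_n$ to $b$, only these terms of \eqref{expected} change. Each factor $H^\pm$ grows by at most $\kappa$, and by exactly $\kappa$ for $G$. Since $Q$ contains $2^{i-j}$ gaps of level $i\ge j$ and $w_i\le4^{j-i}w_j$,
\begin{align*}
0\le S(b,P_n)-S(\hat r_n,P_n)&\le-2\kappa w_j\sigma_j+2\kappa C_1\Delta_j\sum_{i\ge j}2^{i-j}w_i\\
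&\le2\kappa w_j(2C_1\Delta_j-\sigma_j).
\end{align*}
This is \eqref{claim}. For the right child, compare $\hat r_n$ with $a$ instead.

It remains to bound $\Delta_j$. Let $\nu=nP_n(I_j)$. Then $n\Delta_j\le\nu R+|\nu-\E\nu|$, where $R$ is the Kolmogorov distance between the empirical distribution of the $\nu$ observations in $I_j$ and their conditional law. The inequality $\Pr(\sqrt\nu R>t\mid\nu)\le2e^{-2t^2}$ of \citet{Massart1990} gives $\E(\nu R^2\mid\nu)\le1$. Therefore
\[
\E\Delta_j^2\le\frac{2\E\nu+2\operatorname{Var}\nu}{n^2}\le\frac{8h_j\sup f_n}{n}.
\]
By \eqref{claim} and Markov's inequality, uniformly in $\delta\in(0,1/2]$,
\[
\Pr\big(|\psi(\hat r_n)-m|>\delta\big)\le o(1)+\sum_{j\ge J:\,h_j>\delta}\frac{C}{n\,\theta_j^{2\gamma}h_j^{2\beta+1}},
\]
where $C$ denotes constants independent of $n$ and $\delta$. Recall that $h_{j+1}\le3h_j/5$. Under (H), the sum is thus at most $C/(n\delta^{2\beta+1})$. Under (L), only levels with $j+1\le C\log(1/\delta)$ occur, so the sum is at most $C\{\log(1/\delta)\}^{4\gamma}/(n\delta^{2\beta+1})$. Since $4\gamma\le8(2\beta+1)$, both rates follow.
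\end{proof}

\begin{thebibliography}{99}
\bibitem[Arias-Castro et~al.(2022)]{AQZ2022} Arias-Castro, E., W. Qiao, and L. Zheng (2022). Estimation of the global mode of a density: minimaxity, adaptation, and computational complexity. \emph{Electron. J. Stat.} 16. arXiv:2104.07870.
\bibitem[Brehmer(2017)]{Brehmer2017} Brehmer, J. (2017). Elicitability and its application in risk management. arXiv:1707.09604.
\bibitem[Dearborn and Frongillo(2020)]{DF2020} Dearborn, K. and R. Frongillo (2020). On the indirect elicitability of the mode and modal interval. \emph{Ann. Inst. Statist. Math.} 72. arXiv:1804.07742.
\bibitem[Dimitriadis et~al.(2019)]{DPS2019} Dimitriadis, T., A. J. Patton, and P. W. Schmidt (2019). Testing forecast rationality for measures of central tendency. arXiv:1910.12545.
\bibitem[Donoho and Liu(1991)]{DL1991} Donoho, D. L. and R. C. Liu (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19.
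\bibitem[D\"umbgen and Walther(2008)]{DW2008} D\"umbgen, L. and G. Walther (2008). Multiscale inference about a density. \emph{Ann. Statist.} 36.
\bibitem[Ehm et~al.(2016)]{Ehm2016} Ehm, W., T. Gneiting, A. Jordan, and F. Kr\"uger (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. \emph{J. R. Stat. Soc. B} 78.
\bibitem[Evans and Gariepy(1992)]{EG1992} Evans, L. C. and R. F. Gariepy (1992). \emph{Measure Theory and Fine Properties of Functions}. CRC Press.
\bibitem[Feng et~al.(2020)]{FFS2020} Feng, Y., J. Fan, and J. A. K. Suykens (2020). A statistical learning approach to modal regression. \emph{J. Mach. Learn. Res.} 21.
\bibitem[Finocchiaro et~al.(2021)]{FFW2021} Finocchiaro, J., R. Frongillo, and B. Waggoner (2021). Unifying lower bounds on prediction dimension of consistent convex surrogates. arXiv:2102.08218.
\bibitem[Frongillo and Kash(2021)]{FK2021} Frongillo, R. and I. A. Kash (2021). Elicitation complexity of statistical properties. \emph{Biometrika} 108.
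\bibitem[Gneiting(2011)]{Gneiting2011} Gneiting, T. (2011). Making and evaluating point forecasts. \emph{J. Amer. Statist. Assoc.} 106.
\bibitem[Heinrich(2014)]{Heinrich2014} Heinrich, C. (2014). The mode functional is not elicitable. \emph{Biometrika} 101.
\bibitem[Heinrich-Mertsching and Fissler(2021)]{HMF2021} Heinrich-Mertsching, C. and T. Fissler (2021). Is the mode elicitable relative to unimodal distributions? arXiv:2109.00464.
\bibitem[Lee(1989)]{Lee1989} Lee, M.-J. (1989). Mode regression. \emph{J. Econometrics} 42.
\bibitem[Massart(1990)]{Massart1990} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18.
\bibitem[Okamoto(2005)]{Okamoto2005} Okamoto, H. (2005). A remark on continuous, nowhere differentiable functions. \emph{Proc. Japan Acad. Ser. A} 81.
\bibitem[Schoenberg(1938)]{Schoenberg1938} Schoenberg, I. J. (1938). On the Peano curve of Lebesgue. \emph{Bull. Amer. Math. Soc.} 44.
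\end{thebibliography}

\end{document}
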